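\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\relu}{\mathrm{ReLU}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\begin{document}

\title{Minimal Width of Neural Networks\\ and the Choice of Activation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least width at which deep neural networks approximate every
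continuous map from an $n$-dimensional ball to $\R^m$ in the uniform norm.
We prove that, for all $n$ and $m$, this width is the same for all monotone,
nonaffine, piecewise $C^1$ activations. It equals a topological number
$e(n,m)$ introduced by Hwang, so the spare neurons in the known upper bounds
can be removed. The main step is that ReLU networks of width $w$ approximate
every smooth embedding of a ball of codimension at least two in $\R^w$.

A continuous activation that is not monotone can save at most one neuron.
We show that smooth non-monotone activations have minimal width exactly
$\max\{m,e(n,m)-1\}$ whenever $m\ge n+3$. For scalar functions of $n\ge3$
variables, on the other hand, activations with one turning point save
nothing. In particular, the minimal width for such functions is $n+1$ for
the sigmoid, $\tanh$, GELU and SiLU.
\end{abstract}

\section{Introduction}
\label{sec:intro}

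A neural network with one hidden layer of unbounded width approximates all
continuous functions as soon as its activation is not a
polynomial~\cite{Leshno}. If we bound the width and let the depth grow,
there is a threshold: below a certain width some functions cannot be
approximated at any depth. For the $L^p$ norms this \emph{minimal width} is
known for large classes of activations \cite{Park,Cai,KimMinPark,Shin}.
For the uniform norm it is unknown in most cases.

Two different questions are involved. The first is topological. A layer with
a strictly monotone activation and invertible weights is injective, so one
has to know how many coordinates are needed to remove the self-intersections
of a map. The second question is whether a given activation can work at this
topological limit. The leaky ReLU can~\cite{Hwang}. The constructions known
for ReLU and for general smooth activations use one or two spare neurons in
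every layer, and for non-monotone activations the topological lower bounds
do not apply. This paper is about the second question.

\heading{Our contribution.}
We answer it completely for monotone activations, under a mild regularity
assumption, and partly for the others.
\begin{enumerate}
\item \textbf{No spare neuron is needed.} All monotone activations have the
same minimal width, in all dimensions (Theorem~\ref{t:main}).
\item \textbf{Folding saves at most one neuron}, and it does save one in a
large range of dimensions (Theorems~\ref{t:main} and~\ref{t:fold}).
\item \textbf{Scalar outputs need width $n+1$} also for the common
non-monotone activations, if there are $n\ge3$ inputs
(Theorem~\ref{t:scalar}).
\end{enumerate}

\heading{The setting.}
Let $\sigma\colon\R\to\R$ be continuous. A \emph{$\sigma$-network} is a map
\[
A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_1\colon\R^n\to\R^m,
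\qquad L\ge1,
\]
where the $A_i$ are affine and $\sigma$ acts on each coordinate. Its
\emph{width} is the largest dimension of a space occurring in this
composition.\footnote{We count the input and the output. Counting only
hidden layers gives the same minimal width, since fewer than $\max\{n,m\}$
neurons never suffice~\cite{Cai}.}
Throughout, $D$ is the closed unit ball in $\R^n$. By rescaling and the
Tietze theorem, approximating all continuous maps on $D$ is equivalent to
doing so on every compact subset of $\R^n$.

\begin{definition}
The \emph{minimal width} $w_\sigma(n,m)$ is the least $w$ such that
$\sigma$-networks of width at most $w$ are dense in $C(D,\R^m)$.

The \emph{embedding width} $e(n,m)$ is the least $w\ge\max\{n,m\}$ such that
the maps $p\circ g$ are dense in $C(D,\R^m)$, where $g\colon D\to\R^w$ ranges
over smooth embeddings and $p$ is the projection to the first $m$
coordinates.
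\end{definition}

The number $e(n,m)$ is due to Hwang~\cite{Hwang}. Graphs of smooth maps show
that $e(n,m)\le n+m$, and general position gives
$e(n,m)\le\max\{2n+1,m\}$.

We call $\sigma$ \emph{admissible} if it is continuous, not affine, and
piecewise $C^1$. The last condition means that a closed discrete set cuts
$\R$ into closed intervals on each of which $\sigma$ is $C^1$. Examples are
ReLU, that is, $t\mapsto\max\{t,0\}$, as well as leaky ReLU, ELU, softplus,
the sigmoid, $\tanh$, hard $\tanh$, GELU, SiLU, $\sin$, $|t|$ and all
nonaffine polynomials.

\heading{Monotone activations.}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $n,m\ge1$. Every monotone admissible activation $\sigma$ satisfies
\[
w_\sigma(n,m)=e(n,m).
\]
Moreover, $w_\sigma(n,m)\le e(n,m)$ for every admissible $\sigma$, and
$w_\sigma(n,m)\ge e(n,m)-1$ for every continuous $\sigma$.
\end{theorem}

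Every admissible activation can imitate ReLU at the same width
(Lemma~\ref{l:simulation}), so ReLU is the hardest case. A ReLU neuron
flattens everything on one side of a hyperplane. Unless there is a spare
coordinate, this tends to identify points that later layers can never
separate. We show that in codimension at least two the loss can be avoided.

\begin{theorem}\label{t:relu}
If $w\ge n+2$, then every smooth embedding $D\to\R^w$ is a uniform limit of
ReLU networks of width $w$.
\end{theorem}

In the proof we first press the embedded ball into a thin layer along a
paraboloid. The points that are visible from above are then extreme points
of the convex hull, and these can be moved in any direction. A hidden point
can be uncovered, moved, and covered again. Finally we restore the height of
the embedding by inserting a large number of small figure-eight turns.

\heading{Exact values.}
Together with a lower bound on $e(n,m)$ (Lemma~\ref{l:e}), this determines
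the minimal width in several families of dimensions.

\begin{corollary}\label{c:values}
Every admissible $\sigma$ has
$w_\sigma(n,m)\le\min\{n+m,\max\{2n+1,m\}\}$. If $\sigma$ is also monotone,
then for all $n\ge1$,
\[
w_\sigma(n,m)=
\begin{cases}
n+m & \text{when } m\le2;\\
\max\{2n+1,m\} & \text{when } m\ge 2n.
\end{cases}
\]
\end{corollary}

For example, ReLU networks of width three approximate all curves in $\R^3$.
Any value found for one monotone admissible activation now holds for all of
them. This applies to the result of Chu and Weinkove~\cite{ChuWeinkove} that
$w_\relu(n,m)=n+m$ for $n\in\{2,3,4,7,8\}$ and $m\le n$.

\heading{Non-monotone activations.}
Theorem~\ref{t:main} leaves two possible values for an admissible
non-monotone activation. Both occur.

\begin{theorem}\label{t:fold}
Let $\sigma$ be admissible, not monotone and not piecewise affine. If
$2e(n,m)\ge3n+4$, or if $m\ge n+3$, then
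\[
w_\sigma(n,m)=\max\{m,\ e(n,m)-1\}.
\]
\end{theorem}

Thus GELU and SiLU need exactly one neuron fewer than ReLU when $m=2n\ge4$,
and also when $m=n\in\{4,7,8\}$.

We say that $\sigma$ has \emph{at most one turning point} if it is monotone
on $(-\infty,t_0]$ and on $[t_0,\infty)$ for some $t_0$. This includes GELU,
SiLU, $|t|$ and $t^2$.

\begin{theorem}\label{t:scalar}
Let $n\ge3$ and let $\sigma$ be continuous with at most one turning point.
Then $w_\sigma(n,1)\ge n+1$, with equality if $\sigma$ is admissible.
\end{theorem}

\heading{Related work.}
Hanin and Sellke~\cite{HaninSellke} proved $n+1\le w_\relu(n,m)\le n+m$.
Their construction rewrites one coordinate by taking maxima and minima with
affine functions, and our Lemma~\ref{l:clamp} is a variant of it. Kidger and
Lyons~\cite{KidgerLyons} proved the upper bound $n+m+1$ for nonpolynomial
activations and $n+m+2$ for nonaffine polynomials. Their regularity
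assumption is weaker than ours: a continuous nonzero derivative at one point
is enough.

The closest earlier work is that of Hwang~\cite{Hwang}. He showed that the
minimal width for leaky ReLU is $e(n,m)$, that $e(n,m)$ is a lower bound for
monotone activations, and that width $e(n,m)+1$ suffices for ReLU and
$e(n,m)+2$ for general activations. His bound $\max\{2n+1,m\}$ for leaky
ReLU was extended to ELU and SELU in~\cite{YangZhouZhou}. The Lie bracket
argument in Lemma~\ref{l:simulation} is a standard tool for controlled
differential equations and residual networks \cite{CLT,CaiDuan}. There the
vector fields are given, whereas we first have to extract one from $\sigma$.

Lower bounds for monotone activations appear in
\cite{Johnson,KimMinPark,Rochau,Hwang,ChuWeinkove}. For arbitrary
activations, Cai~\cite{Cai} proved the lower bound $\max\{n,m\}$. It can be
attained when discontinuous activations are allowed \cite{Cai,Rochau}.

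\heading{Open problems.}
\begin{itemize}
\item We do not compute $e(n,m)$ in general. By Theorem~\ref{t:main}, this
topological problem is all that remains for monotone admissible activations.
\item For non-monotone activations and $2\le m\le n+2$, we decide between
$e(n,m)-1$ and $e(n,m)$ only when Theorem~\ref{t:fold} applies. Its proof
needs the absence of triple points.
\item Does Theorem~\ref{t:scalar} hold for activations with several turning
points, such as $\sin$?
\end{itemize}

\section{Topological preliminaries}
\label{sec:prel}

We use transversality, tubular neighborhoods and isotopy extension as in
\cite{Hirsch}. Neighborhoods of smooth maps refer to the $C^2$ topology.
By the disc theorem~\cite{Palais}, every smooth embedding $D\to\R^w$ is the
standard inclusion followed by a diffeomorphism of $\R^w$. Likewise, every
smoothly embedded closed $w$-ball in $S^w$ is carried to a hemisphere by a
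diffeomorphism of $S^w$.

\heading{Diagrams.}
A \emph{diagram} is a smooth embedding $d=(y,h)\colon D\to\R^q\times\R$ for
which $y$ is an immersion. We call $h$ the \emph{height}. A point $x'$ is
\emph{above} $x$ if $y(x')=y(x)$ and $h(x')>h(x)$, and $x$ is \emph{visible}
if no point is above it. Diagrams form an open set, and only finitely many
points are above a given point. We need the local form of the compression
theorem of Rourke and Sanderson.

\begin{theorem}[\cite{RourkeSanderson}]\label{t:compression}
Let $M$ be a closed smooth $n$-manifold embedded in $\R^q\times\R$ with a
nowhere zero normal vector field, and let $q>n$. Then an arbitrarily
$C^0$-small isotopy moves $M$ so that its projection to $\R^q$ is an
immersion.
\end{theorem}

An embedded $n$-ball in $\R^{q+1}$ lies in the boundary of an embedded
$(n+1)$-ball, and this boundary has a normal field. Hence for $q>n$ every
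smooth embedding $D\to\R^q\times\R$ is a uniform limit of diagrams.

\heading{Fragmentation.}
Let $\approx$ be an equivalence relation on smooth maps $D\to\R^w$. A point
$x\in D$ is \emph{free} for $g$ if there are neighborhoods $U$ of $x$ and
$\cO$ of $g$ such that any two maps in $\cO$ that agree outside $U$ are
equivalent. A smooth path $g_t$, $t\in[0,1]$, is \emph{supported in} a
compact set $K\subseteq D$ if it is independent of $t$ outside $K$.

\begin{lemma}\label{l:fragment}
If $g_t$ is supported in $K$ and every point of $K$ is free for every $g_t$,
then $g_0\approx g_1$.
\end{lemma}

\begin{proof}
Fix $t$. Cover $K$ by finitely many of the neighborhoods $U_j$ provided for
$g_t$, and choose smooth $\chi_j$ supported in $U_j$ with $\sum\chi_j=1$ on
$K$. Pass from $g_t$ to $g_{t'}$ by adding the maps $\chi_j(g_{t'}-g_t)$ one
at a time. If $t'$ is close to $t$, all intermediate maps lie in all the
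corresponding $\cO_j$. So the class of $g_t$ is locally constant in $t$.
\end{proof}

\heading{A lower bound on the embedding width.}
To apply Theorem~\ref{t:relu} we must know that $e(n,m)\ge n+2$ for $m\ge2$.
We adapt the antipodal argument of Chu and Weinkove~\cite{ChuWeinkove}, with
a generic map in place of their immersed projective space. The last step is
an odd version of one half of the extendability criterion for robust zeros
\cite[Lemma~3.3]{FranekKrcal}.

\begin{lemma}\label{l:e}
If $1\le m\le2n$, then $e(n,m)\ge n+\lfloor m/2\rfloor+1$.
\end{lemma}

\begin{proof}
Put $a=n-\lceil m/2\rceil$, so that $0\le a<n$ and $2a\le2n-m$. We must show
that $e(n,m)>m+a$. Take a round sphere $S^a$ in the interior of $D$, with
coordinates $(x,s)\in S^a\times\R^{n-a}$ on a tubular neighborhood. Let
$f\colon D\to\R^m$ be a smooth map given near the sphere by
\[
f(x,s)=Q(x)+(B_0+B(x))s.
\]
Here $Q\colon\R^{a+1}\to\R^m$ is homogeneous quadratic, $B_0$ is a matrix,
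and $B(x)$ is a matrix depending linearly on $x$. Then $f(x)=f(-x)$ on $S^a$.

The sum of the images of the derivatives of $f$ at $x$ and at $-x$ is the
column space of the $m\times(2n-a)$ matrix
$(dQ|_{T_xS^a},\,B_0,\,B(x))$. For fixed $x$, this matrix is a surjective
linear function of $(Q,B_0,B)$. The matrices of rank less than $m$ have
codimension $2n-a-m+1>a$. So for generic $(Q,B_0,B)$ the rank is $m$ at all
$x\in S^a$. In other words, $F(x,x')=f(x)-f(x')$ has a surjective derivative
at every pair $(x,-x)$.

Let $R_x$ be the right inverse of this derivative with values orthogonal to
its kernel, and let $\tau$ exchange the factors of $\R^n\times\R^n$. Since
$F\tau=-F$, we have $R_{-x}=-\tau R_x$. Let $D^k$ denote the unit ball in
$\R^k$ and define
\[
\iota\colon S^a\times D^m\to D\times D,\qquad
\iota(x,u)=(x,-x)+\delta R_xu .
\]
Then $\iota(-x,-u)=\tau\iota(x,u)$. For small $\delta>0$, the map $\iota$
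avoids the diagonal and $|F\iota(x,u)-\delta u|\le\delta/3$.

Suppose that $g\colon D\to\R^{m+a}$ is an embedding with
$|p\circ g-f|\le\delta/4$. Composing $g(x)-g(x')$ with $\iota$ gives an odd,
nowhere zero map $\Psi\colon S^a\times D^m\to\R^{m+a}$ with
$|p\Psi(x,u)-\delta u|<\delta$. Extend it to $D^{a+1}\times S^{m-1}$ by
\[
\Psi(rx,u)=r\Psi(x,u)+(1-r)(\delta u,0),\qquad 0\le r\le1 .
\]
The last inequality persists, so the extension has no zero. We obtain an odd
nowhere zero map from $\partial(D^{a+1}\times D^m)\cong S^{m+a}$ to
$\R^{m+a}$, contradicting the Borsuk--Ulam theorem.
\end{proof}

\section{Approximability}
\label{sec:upper}

Until the end of the proof of Theorem~\ref{t:relu} we assume $w\ge n+2$.

\heading{Projections onto half-spaces.}
Let $H\subseteq\R^w$ be a closed half-space and let $v$ be a vector
transverse to $\partial H$. The \emph{projection onto $H$ along $v$} fixes
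$H$ and moves every other point parallel to $v$ onto $\partial H$. In
suitable affine coordinates it applies ReLU to the first coordinate. On a
compact set the other coordinates can be made positive by a translation, so
there the projection is a ReLU network of width $w$.

Let $P\subseteq\R^w$ be compact, possibly empty. For continuous
$g,g'\colon D\to\R^w$ we write $g\to_P g'$ if $g'$ is a uniform limit of maps
$\Phi\circ g$, where $\Phi$ is a finite composition of projections onto
half-spaces containing $P$. Such maps $\Phi$ fix $P$ pointwise. The relation
is transitive, and if $g$ is a limit of ReLU networks of width $w$, then so
is $g'$. We write $g\sim_Pg'$ if the relation holds in both directions.

\begin{lemma}[Clamping]\label{l:clamp}
Suppose that $g-g'$ takes values in a line $\R v$. Suppose also that for
every $x$ with $g(x)\ne g'(x)$ there are linear functionals $\ell_+,\ell_-$
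with $\ell_+(v)>0>\ell_-(v)$, both attaining their maximum over
$g'(D)\cup P$ at $g'(x)$. Then $g\to_Pg'$.
\end{lemma}

\begin{proof}
Write $g=g'+sv$, fix $\delta>0$, and let $K=\{x:|s(x)|\ge\delta\}$. For
$x\in K$, the half-space $\{\ell_\pm\le\ell_\pm(g'(x))\}$ contains
$g'(D)\cup P$ and misses $g'(x')\pm\delta v$ for all $x'$ near $x$. Since $K$
is compact, we can select finitely many of these half-spaces so that each
point $g'(x)\pm\delta v$ with $x\in K$ is missed by one of them.

Let $\Phi$ be the composition of the projections onto them along $v$. On a
line $g'(x)+\R v$, each projection fixes $g'(x)$ and can only move other
points towards $g'(x)$, without passing it. Hence
$|\Phi(g(x))-g'(x)|\le\delta|v|$ for all $x\in D$.
\end{proof}

Let $g$ be a smooth embedding. A linear functional $\ell$ \emph{exposes}
$x\in D$ (for $g$, relative to $P$) if $\ell\circ g$ has its unique maximum
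at $x$, has zero derivative and negative definite Hessian there, and
$\ell<\ell(g(x))$ on $P$. We require the derivative to vanish also when
$x\in\partial D$.

\begin{lemma}[Exposed points are free]\label{l:exposed}
If some functional exposes $x_0$ for $g_0$, then $x_0$ is free for $g_0$
with respect to $\sim_P$.
\end{lemma}

\begin{proof}
Exposure is stable in the following sense. If $\ell_0$ exposes $x_0$ for
$g_0$, if $(g,x,\ell)$ is close to $(g_0,x_0,\ell_0)$, and if
$d(\ell\circ g)_x=0$, then $\ell$ exposes $x$ for $g$. Indeed, $\ell\circ g$
is strictly concave on a fixed convex neighborhood of $x_0$ in $D$. Its
values outside this neighborhood, and the values of $\ell$ on $P$, remain
smaller than $\ell(g(x))$ by compactness.

The functionals that vanish on the tangent space of $g_0$ at $x_0$ form a
space of dimension $w-n\ge2$. By stability, it contains two linearly
independent functionals $\ell_+,\ell_-$ that expose $x_0$. The set
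$\{v:\ell_+(v)>0>\ell_-(v)\}$ is open and nonempty, so it contains a basis
$v_1,\dots,v_w$ of $\R^w$.

For $(g,x)$ near $(g_0,x_0)$, project $\ell_\pm$ orthogonally to the space of
functionals vanishing on the tangent space of $g$ at $x$. The resulting
functionals expose $x$ for $g$ and have the same signs as $\ell_\pm$ on all
$v_i$. Now let $g,g'$ be close to $g_0$ and agree outside a small
neighborhood of $x_0$. Write $g'-g=\sum a_iv_i$ and add the summands to $g$
one at a time. The intermediate maps are close to $g_0$, so
Lemma~\ref{l:clamp} applies to each step. Thus $g\to_Pg'$, and symmetrically
$g'\to_Pg$.
\end{proof}

\heading{Moving a thin diagram.}
We write $\R^w=\R^{w-1}\times\R$. For $\eps>0$, the diffeomorphism
\[
T_\eps(y,z)=(y,\ \eps z-|y|^2)
\]
takes a given diagram close to a paraboloid when $\eps$ is small.

Fix $c\in\R$. A \emph{move over $c$} is a smooth path of diagrams
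$d_t=(y_t,h_t)$, supported in a compact set $K$, such that $h_t>c$ on $K$ for
all $t$. The move is \emph{visible} if every point of $K$ is visible for
every $d_t$.

\begin{lemma}[Uncovering]\label{l:uncover}
The two ends of a move over $c$ are joined by a finite sequence of visible
moves over $c$.
\end{lemma}

\begin{proof}
Let $\approx$ be the equivalence relation generated by visible moves over
$c$. By Lemma~\ref{l:fragment}, it suffices to show that, for a diagram
$d=(y,h)$, every $x$ with $h(x)>c$ is free. We use induction on the number
$k$ of points above $x$.

Let $k=0$. Then all other points of the fiber $y^{-1}(y(x))$ are strictly
lower than $x$, and all maps close to $y$ are injective on a fixed
neighborhood of $x$. By compactness, $x$ has a closed neighborhood $U$ whose
points are visible and higher than $c$ for all diagrams in a convex
neighborhood $\cO$ of $d$. The linear path between two members of $\cO$ that
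agree outside $U$ is a visible move over $c$.

Let $k>0$, and let $x_1,\dots,x_k$ be the points above $x$. They are free by
induction. We may take their neighborhoods $U_i$ disjoint and away from $x$.
Choose smooth $\chi_i\colon D\to[0,1]$ supported in $U_i$ and equal to $1$
near $x_i$. Since $n<w-1$, there are arbitrarily short vectors
$v\in\R^{w-1}$ with $y(x)-v\notin y(D)$. Put $b_i=(\chi_iv,0)$ and
$b=\sum b_i$.

If $v$ is short enough, then $x$ is visible for $d+b$. Indeed, a point of
the new fiber through $x$ must be close to a point of the old fiber. It
cannot be close to any $x_i$, by the choice of $v$. If it is close to $x$,
it equals $x$, and otherwise it is lower than $x$. So $x$ is free for $d+b$
by the case $k=0$.

Now let $d',d''$ be close to $d$ and agree outside a small neighborhood of
$x$. Adding the $b_i$ one at a time gives $d'\approx d'+b$ and
$d''\approx d''+b$, provided $v$ was chosen short enough. Since $x$ is free
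for $d+b$, we also have $d'+b\approx d''+b$. Hence $d'\approx d''$.
\end{proof}

\begin{lemma}\label{l:thin}
For every move $d_t$ over $c$ there is $\eps_0>0$ such that
$T_\eps d_0\sim_PT_\eps d_1$ for all $0<\eps<\eps_0$ and all compact sets
$P\subseteq T_\eps(\{z\le c\})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:uncover} we may assume that the move is visible, with
support in $K$. By Lemmas~\ref{l:fragment} and~\ref{l:exposed}, it is enough
to expose every $x\in K$ for every $T_\eps d_t$. We omit the index $t$; all
estimates are uniform in $(t,x)\in[0,1]\times K$.

As $y$ is an immersion, there is a unique vector $\eta$ in the image of
$dy_x$ with $\langle\eta,dy_x(\cdot)\rangle=dh_x$. It depends continuously on
$(t,x)$. Put $\xi=y(x)-\eps\eta/2$ and $\ell(y,z)=2\langle\xi,y\rangle+z$, so
that
\begin{equation}\label{e:ell}
\ell(T_\eps(y,z))=|\xi|^2-|y-\xi|^2+\eps z .
\end{equation}
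For $x'\in D$ this gives
\begin{equation}\label{e:diff}
\ell(T_\eps d(x'))-\ell(T_\eps d(x))=-|y(x')-y(x)|^2+\eps\, r(x'),
\end{equation}
where $r(x')=h(x')-h(x)-\langle\eta,y(x')-y(x)\rangle$.

Choose $\rho>0$ so that $|y(x')-y(x)|$ is at least a fixed positive multiple
of $|x'-x|$ when $|x'-x|\le\rho$. Since $r(x')=O(|x'-x|^2)$, for small $\eps$
the function \eqref{e:diff} is at most a negative multiple of $|x'-x|^2$
there. It has zero derivative at $x$, so its Hessian at $x$ is negative
definite.

Next consider the compact set of triples $(t,x,x')$ with $|x'-x|\ge\rho$.
Wherever $y(x')=y(x)$, we have $r(x')<0$, because $d$ is injective and $x$ is
visible. So $r<0$ on a neighborhood of this locus, and $|y(x')-y(x)|$ is
bounded below outside that neighborhood. Hence \eqref{e:diff} is negative on
the whole set for small $\eps$.

Finally, \eqref{e:ell} shows that $\ell\le|\xi|^2+\eps c$ on $P$, while
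$\ell(T_\eps d(x))=|\xi|^2+\eps h(x)-\eps^2|\eta|^2/4$. As $h-c$ is bounded
below by a positive constant on $K$, the latter value is larger for all
small $\eps$, independently of $P$.
\end{proof}

\heading{Restoring the height.}
The number $\eps_0$ in Lemma~\ref{l:thin} does not depend on what lies below
the level $c$. We can therefore repeat one move arbitrarily often with the
same $\eps$.

\begin{proof}[Proof of Theorem~\ref{t:relu}]
Write the given embedding as $T_1\circ d$. By Theorem~\ref{t:compression} we
may assume that $d=(y,h)$ is a diagram. Call a map $D\to\R^w$
\emph{attainable} if it is a uniform limit of ReLU networks of width $w$.

\emph{Step 1: $T_\eps d$ is attainable for small $\eps$.}
The formula $d_t(x)=d(0)+(d(tx)-d(0))/t$ defines a smooth path of diagrams
from an affine diagram $d_0=(y_0,h_0)$ to $d$. It is a move over any
sufficiently low level. By Lemma~\ref{l:thin} with $P=\emptyset$, it
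suffices to attain $T_\eps d_0$. Since $y_0$ is affine and injective,
$T_\eps d_0=(y_0,\varphi\circ y_0)$ for a smooth concave function $\varphi$
on $\R^{w-1}$. Start from the affine map $(y_0,C)$ with a large constant
$C$, and project vertically onto the half-spaces below finitely many tangent
hyperplanes of the graph of $\varphi$. This approximates $T_\eps d_0$.

\emph{Step 2: diagrams with turns.}
Fix $\delta>0$. Choose levels $c_0<\dots<c_{k+1}$ with gaps at most $\delta$
such that $c_0<h<c_{k+1}$ on $D$ and $c_1,\dots,c_k$ are regular values of
both $h$ and $h|_{\partial D}$. Put $\Sigma_i=h^{-1}(c_i)$. For small
$\rho<\min\{\delta,1/4\}$, the sets $\{|h-c_i|\le2\rho\}$ are disjoint
collars $\Sigma_i\times[-2\rho,2\rho]$ with $h(u,s)=c_i+s$.

The immersion $y$ has a unit normal field $\nu$, because $D$ is contractible
and $n<w-1$. For $u\in\Sigma_i$ and $(a,b)$ in the rectangle
$R=(-2\rho,2\rho)\times(-\beta,\beta)$, put
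\[
E_i(u,a,b)=y(u,a)+b\,\nu(u,a).
\]
We take $\rho$ and then $\beta$ so small that $E_i$ is an immersion, that
$E_i(\cdot,a,b)$ is an embedding for each $(a,b)$, and that
$E_i(\{u\}\times R)$ has diameter at most $\delta$ for each $u$. Then
\begin{equation}\label{e:collar}
(u,s)\mapsto\bigl(E_i(u,\alpha(s)),\ H(s)\bigr)
\end{equation}
is an embedding with immersed projection whenever $\alpha$ is an immersed
arc in $R$ and $H'>0$.

Fix a $1$-periodic immersion $\gamma\colon\R\to R$ of turning number zero
(a figure eight) with $\gamma(s)=(s,0)$ for $|s|\le\rho$. Let
$N=(N_1,\dots,N_k)$ be a tuple of nonnegative integers, and write
$S_i=N_1+\dots+N_i$. Choose increasing diffeomorphisms
$\kappa_i\colon[-\rho,\rho]\to[-\rho,N_i+\rho]$ that are translations near
each end. We define a diagram $d_N=(y_N,h_N)$ by
\[
d_N=
\begin{cases}
\bigl(E_i(u,\gamma(\kappa_i(s))),\ c_i+S_{i-1}+\kappa_i(s)\bigr)
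   &\text{on }\Sigma_i\times[-\rho,\rho];\\
(y,\ h+S_i)&\text{on the rest of }\{c_i\le h\le c_{i+1}\}.
\end{cases}
\]
It makes $N_i$ turns at the $i$th level, and each turn raises everything
above it by one. For every choice of the $\kappa_i$ we have
$|y_N-y|\le\delta$.

\emph{Step 3: one turn.}
Let $d^{(i)}$ be such a diagram with one turn at the $i$th level and no other
change, defined with a function $\kappa$. The arcs $s\mapsto(s,0)$ and
$\gamma\circ\kappa$ on $[-\rho,\rho]$ agree near the ends, and their tangents
both have total rotation zero. By the Whitney--Graustein theorem for
arcs~\cite{Smale}, they are joined by a regular homotopy $\alpha_t$ in $R$
that is stationary near the ends.

On $\Sigma_i\times[-\rho,\rho]$ use \eqref{e:collar} with $\alpha_t$ and
$H_t(s)=c_i+(1-t)s+t\kappa(s)$. Use $d$ below this collar and $(y,h+t)$ above
it. This is a move over $c_i-\rho$ from $d$ to $d^{(i)}$. By
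Lemma~\ref{l:thin} there is $\eps_0>0$ such that, for all $\eps<\eps_0$ and
all $i$,
\begin{equation}\label{e:turn}
T_\eps d\to_PT_\eps d^{(i)}
\quad\text{for all compact }P\subseteq T_\eps(\{z\le c_i-\rho\}).
\end{equation}
We decrease $\eps_0$ so that Step 1 applies as well.

\emph{Step 4: many turns.}
Fix $\eps<\eps_0$. We claim that for every $N$ the map $T_\eps d_N$ is
attainable for some choice of the $\kappa_i$. We start from $d$ and insert
the turns from the lowest level to the highest. So assume that $T_\eps d_N$
is attainable and that $N_j=0$ for $j>i$. We show how to increase $N_i$ by
one.

Let $M=\{h_N\ge c_i-\rho+S_i\}$. Define $j\colon M\to\{h\ge c_i-\rho\}$ by
$j(u,s)=(u,\kappa_i(s)-N_i)$ in the collar and by the identity above it.
Since $\gamma$ is periodic,
\[
d_N=d\circ j+(0,S_i)\quad\text{on }M.
\]
Translate $T_\eps d_N$ down by $\eps S_i$. It becomes $T_\eps d\circ j$ on
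$M$, and it maps the closure of $D\setminus M$ to a compact subset $P$ of
$T_\eps(\{z\le c_i-\rho\})$. Apply the maps $\Phi$ given by \eqref{e:turn}
for this $P$, and translate back. In the limit nothing changes outside $M$,
and on $M$ we obtain $T_\eps(d^{(i)}\circ j+(0,S_i))$. This is $T_\eps$
applied to a diagram from Step 2 with $N_i+1$ in place of $N_i$. The claim
follows.

\emph{Step 5: the choice of $N$.}
Take $N_i=\lfloor(c_i-c_{i-1})/\eps\rfloor$. Then $c_0+\eps S_i\to c_i$ as
$\eps\to0$. Hence $|c_0+\eps h_N-h|\le3\delta$ on $D$ for small $\eps$,
whatever the $\kappa_i$ are. The map
\[
T_\eps d_N+(0,c_0)=T_1\circ(y_N,\ c_0+\eps h_N)
\]
is attainable, and $(y_N,c_0+\eps h_N)$ is within $4\delta$ of $d$. As
$\delta$ was arbitrary, $T_1\circ d$ is attainable.
\end{proof}

\heading{Other activations.}
Fix $\sigma$ and $w\ge2$. Let $\cS$ be the closure, under locally uniform
convergence, of the $\sigma$-networks $\R^w\to\R^w$ of width $w$. It contains
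the affine maps and is closed under composition. For
$\varphi\colon\R\to\R$ we put
$\widehat\varphi(x)=(\varphi(x_1),x_2,\dots,x_w)$.

\begin{lemma}[Simulation]\label{l:simulation}
If $\sigma$ is admissible, then $\widehat\relu\in\cS$. If in addition
$\sigma$ is not piecewise affine, then $\cS$ contains all diffeomorphisms of
$\R^w$, and it contains $\widehat\varphi$ for every continuous monotone
$\varphi$.
\end{lemma}

\begin{proof}
Rescaling $\sigma$ at a point of nonzero derivative approximates the
identity. Using this in the last $w-1$ coordinates, we get
$\widehat\sigma\in\cS$.

Suppose first that $\sigma$ is piecewise affine. Rescaling at a break point
gives $\widehat\lambda\in\cS$, where $\lambda(t)=t$ for $t\ge0$ and
$\lambda(t)=\mu t$ for $t\le0$, with $-1\le\mu<1$. If $\mu\ge0$, the iterates
of $\lambda$ converge to ReLU. If $\mu<0$, apply in turn the functions
$t\mapsto c+\lambda(t-c)$ for $c=-k\delta,\dots,-\delta,0$. Their composition
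fixes $[0,\infty)$ and maps $[-k\delta,0]$ into $[0,\delta]$, so these
compositions also approximate ReLU.

Now suppose that $\sigma$ is not piecewise affine. Then there is a compact
interval $J$ on which $\sigma$ is $C^1$ and not affine, and $\sigma'\ne0$.

\emph{A nonaffine profile.}
For $\eta>0$, choose $(t_\eta,h_\eta)$ maximizing
\[
h^{-1/2}\,|\sigma(t+h)-2\sigma(t)+\sigma(t-h)|
\]
subject to $0<h\le\eta$ and $[t-h,t+h]\subseteq J$. The supremum is positive
because $\sigma$ is not affine on $J$. It is attained because the expression
is $O(h^{1/2})$. Let $\sigma_\eta$ be the affine function of
$\sigma(t_\eta+h_\eta s)$ that satisfies $\sigma_\eta(\pm1)=\pm1$. Then
$\widehat\sigma_\eta\in\cS$, and we can write
\[
\sigma_\eta(s)=s+\eps_\eta u_\eta(s),\qquad
u_\eta(0)=1,\quad u_\eta(\pm1)=0,\quad \eps_\eta\ne0 .
\]
Replacing $\sigma_\eta(s)$ by $-\sigma_\eta(-s)$ if necessary, we have
$\eps_\eta>0$. As $\sigma'$ is continuous and nonzero on $J$, we have
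$\eps_\eta\to0$ for $\eta\to0$. Maximality gives
\[
|u_\eta(s+h)-2u_\eta(s)+u_\eta(s-h)|\le2\sqrt h
\quad\text{for }[s-h,s+h]\subseteq[-1,1].
\]
So the piecewise linear interpolants of $u_\eta$ with meshes $2^{1-k}$ and
$2^{-k}$ differ by at most $2^{-k/2}$. These bounds are summable, and
therefore the $u_\eta$ form a precompact subset of $C[-1,1]$. Along some
sequence $\eta\to0$ they converge to a function $u$. It is not affine, since
$u(0)=1$ and $u(\pm1)=0$.

\emph{Vector fields.}
For an open set $\Omega\subseteq\R^w$, let $\cV(\Omega)$ consist of the
continuous vector fields $V$ on $\Omega$ such that, for every compact
$K\subseteq\Omega$,
\[
\inf_{\Phi\in\cS}\ \max_K|\Phi-\id-tV|=o(t)\quad\text{as }t\downarrow0 .
\]
Composing maps shows that $\cV(\Omega)$ is a convex cone. It is closed under
locally uniform limits and contains all affine fields. The definition is
invariant under affine changes of coordinates.

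Iterating $\widehat\sigma_\eta$ exactly $\lfloor t/\eps_\eta\rfloor$ times
and letting $\eta\to0$ along our sequence shows that
$u(x_1)\partial_1\in\cV(\{|x_1|<1\})$. By averaging translates we may replace
$u$ by a smooth nonaffine function on a smaller interval. Subtract its
tangent line at a point where $u''\ne0$, and rescale at this point. In the
limit we find that $\cV(\R^w)$ contains one of the fields
$\pm x_1^2\partial_1$. The reflection $x_1\mapsto-x_1$ exchanges them, so it
contains both.

Let $\cP$ be the vector space of polynomial fields $V$ with
$\pm V\in\cV(\R^w)$. By convergence of the Euler scheme, the local flow of
such a field is approximated on compact sets by members of $\cS$. The
commutator of the time-$s$ flows of $V$ and $W$ is $\id+s^2[V,W]+O(s^3)$, so
$\cP$ is a Lie algebra. Linear changes of coordinates turn $x_1^k\partial_1$
into multiples of all fields $\ell(x)^kv$ with $\ell$ linear and
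$\ell(v)\ne0$, and these span the homogeneous fields of degree $k$. In
particular, $\cP$ contains all quadratic fields. The identities
\begin{align*}
[x_1^2\partial_1,\ x_1^k\partial_2]&=k\,x_1^{k+1}\partial_2,\\
[x_1^k\partial_2,\ x_1x_2\partial_1+\tfrac k2x_2^2\partial_2]
  &=x_1^{k+1}\partial_1
\end{align*}
now show that $\cP$ contains all polynomial fields. Hence $\cV(\R^w)$
contains all continuous fields.

By the Euler scheme again, $\cS$ contains the final map of every compactly
supported smooth isotopy of the identity. On any given ball, a
diffeomorphism of $\R^w$ agrees with such a map composed with an affine map.
So $\cS$ contains all diffeomorphisms. If $\varphi$ is continuous and
monotone, then $\widehat\varphi$ is a limit of diffeomorphisms. This includes
$\varphi=\relu$.
\end{proof}

\begin{corollary}\label{c:upper}
If $\sigma$ is admissible, then $w_\sigma(n,m)\le e(n,m)$.
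\end{corollary}

\begin{proof}
For $m=1$ we have $e(n,1)=n+1$ by Lemma~\ref{l:e}, and ReLU networks of this
width are dense by~\cite{HaninSellke}. For $m\ge2$ we have $e(n,m)\ge n+2$.
This follows from Lemma~\ref{l:e} if $m\le2n$ and from $e(n,m)\ge m$
otherwise. Theorem~\ref{t:relu} then gives $w_\relu(n,m)\le e(n,m)$. In both
cases $e(n,m)\ge2$, and by Lemma~\ref{l:simulation} every ReLU network of
this width is a locally uniform limit of $\sigma$-networks of the same width.
\end{proof}

\section{Inapproximability}
\label{sec:lower}

After padding its layers, a $\sigma$-network of width at most $w$ can be
written as
\begin{equation}\label{e:normal}
p\circ\Phi_L\circ\dots\circ\Phi_1|_{\R^n},
\end{equation}
where $\R^n\subseteq\R^w$ and each $\Phi_j\colon\R^w\to\R^w$ is affine or
equal to $\widehat\sigma$. A small perturbation makes the affine maps
invertible.

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:values}]
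The upper bound is Corollary~\ref{c:upper}. The lower bound for monotone
$\sigma$ is the argument of \cite{Johnson,Hwang}: the map $\widehat\sigma$ is
a locally uniform limit of diffeomorphisms, so on $D$ the map
\eqref{e:normal} is a limit of projected embeddings into $\R^w$. Hence
$e(n,m)\le w_\sigma(n,m)$.

For an arbitrary continuous $\sigma$, add a coordinate $z$. Let the affine
maps act trivially on it, and replace $\widehat\sigma$ by
\[
(x_1,\dots,x_w,z)\mapsto
\bigl(\tilde\sigma(x_1)+\eps z,\ x_2,\dots,x_w,\ x_1\bigr)
\]
with $\tilde\sigma$ smooth and $\eps\ne0$. This is a diffeomorphism of
$\R^{w+1}$. As $\tilde\sigma\to\sigma$ and $\eps\to0$, the first $m$
coordinates of the new composition converge on $D$ to \eqref{e:normal}. Hence
$e(n,m)\le w_\sigma(n,m)+1$.

The corollary follows from the theorem, Lemma~\ref{l:e}, and the bounds
$m\le e(n,m)\le\min\{n+m,\max\{2n+1,m\}\}$.
\end{proof}

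\heading{Scalar outputs.}
At width $n$, a fold forces a mirror symmetry. Let
$\phi(x)=(|x_1|,x_2,\dots,x_n)$. We call $F\colon\R^n\to\R$ \emph{folded} if
\[
F=p\circ\Theta_L\circ\phi\circ\Theta_{L-1}\circ\dots\circ\phi\circ\Theta_0
\]
for some $L\ge0$ and homeomorphisms $\Theta_j$ of $\R^n$, where $p(x)=x_1$.

\begin{lemma}\label{l:mirror}
Let $F$ be folded and let $\Omega$ be a bounded component of $\{F<c\}$. Then
there is an orientation reversing homeomorphism $r\colon\Omega\to\Omega$ with
$F\circ r=F$.
\end{lemma}

\begin{proof}
Homeomorphisms of $\R^n$ preserve boundedness, so we may assume
$\Theta_0=\id$. If $L=0$, there is no bounded component. If $L>0$, then
$F=F'\circ\phi$, where $F'$ has one fold fewer, and $F$ is invariant under
the reflection in $\{x_1=0\}$. If $\Omega$ meets this hyperplane, the
reflection preserves $\Omega$ and we are done. Otherwise we may assume that
$\Omega\subseteq\{x_1>0\}$. Then $F'=F$ on the closure of $\Omega$, so
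$\Omega$ is a bounded component of $\{F'<c\}$, and we use induction.
\end{proof}

We will rule out this symmetry by linking numbers with coefficients in
$\F_3$.

\begin{lemma}\label{l:three}
Let $n\ge3$ and $a=\lfloor(n-1)/2\rfloor$. There are disjoint connected
compact polyhedra $K_1,K_2,K_3\subseteq\R^n$ with the following properties.
\begin{enumerate}
\item The only nonzero reduced integral homology group of $K_i$ is in degree
$a$. It is $\Z$ for odd $n$ and $\Z/3$ for even $n$.
\item Generators $\alpha_i$ of $\tilde H_a(K_i;\F_3)$ and $\beta_j$ of
$\tilde H_{n-1-a}(K_j;\F_3)$ satisfy $\lk(\alpha_i,\beta_j)\ne0$ whenever
$i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $S^n$ and remove a point at the end. In $S^1$, three distinct
antipodal pairs $L_1,L_2,L_3$ have both properties.

The $2$-twist spun trefoil in $S^4$ is a fibered knot whose fiber is the
punctured lens space $L(3,1)$~\cite{Zeeman}. Let $K_1,K_2,K_3$ be three
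fibers with open collars of their boundaries removed. Property 1 holds. The
complement of the $j$th closed fiber is the product of an open fiber and an
interval, so $K_i$ includes into it by a homotopy equivalence for $i\ne j$.
Property 2 follows by Alexander duality.

To pass from $S^n$ to $S^{n+2}=S^n*S^1$, replace $K_i$ by its suspension
$K_i*L_i$. These joins are disjoint and connected, and linking numbers of
joins are products of linking numbers, up to sign. Starting from $S^1$ and
$S^4$, we reach all $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scalar}]
The upper bound for admissible $\sigma$ is in Corollary~\ref{c:values}. For
the lower bound, note that $\sigma$ is a locally uniform limit of
homeomorphisms of $\R$ or of functions $c\pm|\theta(t)|$ with $\theta$ a
homeomorphism of $\R$. By \eqref{e:normal}, every scalar $\sigma$-network of
width $n$ is thus a locally uniform limit of folded functions. We construct a
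function $f$ on $D$ that is not such a limit.

Place the polyhedra of Lemma~\ref{l:three}, with disjoint closed regular
neighborhoods $V_i$, in the interior of the ball $B$ of radius $1/2$ about
the origin. Put $f=i$ on $K_i$. View $V_i$ as a mapping cylinder over $K_i$,
and let $f$ increase linearly along the cylinder to the value $5$ on
$\partial V_i$. Put $f=5$ on the rest of $B$, and let $f$ increase radially
to $7$ on $\partial D$. The set $\{f<7/2\}$ has exactly three components,
one in each $V_i$.

Suppose that $F$ is folded and $|F-f|<1/4$ on $D$. The component $\Omega$ of
$\{F<6\}$ that contains $B$ lies in $D$. Let $r$ be given by
Lemma~\ref{l:mirror}. Let $C_i\subseteq V_i$ be the component of $\{F<4\}$
that contains $K_i$. It contains $V_i\cap\{f<7/2\}$, and the infimum of $F$
on $C_i$ differs from $i$ by less than $1/4$.

The set $r(C_i)\subseteq\Omega$ is a component of $\{F<4\}$ on which $F$ has
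the same infimum. In particular it meets $\{f<7/2\}$, so it is one of the
$C_j$. The three infima are distinct, so $r(C_i)=C_i$. Thus $r$ maps $K_i$
into $V_i\simeq K_i$.

On integral homology in degree $a$, this map is multiplication by an integer
$k_i$. By the universal coefficient theorem, it multiplies both $\alpha_i$
and $\beta_i$ by $k_i$. A cycle representing $\alpha_i$ bounds in
$B\subseteq\Omega$, so its linking numbers are intersection numbers in
$\Omega$. Since $r$ reverses the orientation of $\Omega$,
\[
k_ik_j\,\lk(\alpha_i,\beta_j)=\lk(r_*\alpha_i,r_*\beta_j)
=-\lk(\alpha_i,\beta_j)\qquad(i\ne j).
\]
Hence $k_1k_2=k_2k_3=k_1k_3=-1$ in $\F_3$. Multiplying these equations gives
$(k_1k_2k_3)^2=-1$, which is impossible in $\F_3$.
\end{proof}

\section{Non-monotone activations}
\label{sec:fold}

Here we show that, in high enough codimension, a single fold can replace the
height coordinate of a diagram. As before, $\phi$ denotes the map that
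replaces the first coordinate by its absolute value, now on $\R^w$.

\begin{lemma}[Unfolding]\label{l:unfold}
Let $2w\ge3n+2$ and let $(g,h)\colon D\to\R^w\times\R$ be a smooth
embedding. Then $g$ is a uniform limit of maps $\Theta^{-1}\circ\phi\circ g'$,
where $g'\colon D\to\R^w$ is a smooth embedding and $\Theta$ is a
diffeomorphism of $\R^w$.
\end{lemma}

\begin{proof}
Note that $w\ge n+2$. By Theorem~\ref{t:compression} we may assume that
$(g,h)$ is a diagram. After a further small perturbation, the immersion $g$
is in general position, including along $\partial D$. Since $3n<2w$, it has
no triple points. If it has no double points, take for $\Theta$ a
translation moving $g(D)$ into $\{x_1>0\}$, and put $g'=\Theta\circ g$.

Otherwise let $K_+$ and $K_-$ be the sets of upper and lower preimages of the
double points. They are compact and disjoint. Each is a finite union of
smooth images of manifolds of dimension at most $k=2n-w$, and it meets
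$\partial D$ in such a set of dimension at most $k-1$. Our assumption says
that $2k\le n-2$.

\emph{A separating disc.}
Remove from $D$ a boundary point outside $K_+\cup K_-$ and identify the rest
with a closed half-space, bounded by a hyperplane $H\cong\R^{n-1}$. Consider
the lines that join a point of $K_+$ to a point of $K_-$. Those not contained
in $H$ meet $H$ in a set of dimension at most $2k$. Those contained in $H$
cover a set of dimension at most $2k-1$. So some point $o\in H$ lies on none
of these lines.

The radial projections of $K_+$ and $K_-$ from $o$ to the closed unit
hemisphere are therefore disjoint. Choose a smooth positive function on the
hemisphere that is large on the first projection and small on the second.
Its radial graph is a properly embedded $(n-1)$-disc $A\subseteq D$. It misses
$K_+\cup K_-$ and cuts $D$ into two sides, one containing $K_+$ and the other
$K_-$.

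\emph{A supporting hyperplane.}
Since $A$ contains no preimage of a double point, a neighborhood of $g(A)$ has
coordinates $(a,t,s)\in\R^{n-1}\times\R\times\R^{w-n}$ in which
\[
g(D)=\{|a|\le1,\ s=0\},\qquad g(A)=\{|a|\le1,\ t=0,\ s=0\}.
\]
Let $\psi(a)\ge0$ be smooth and convex and vanish exactly for $|a|\le1$. For a
short vector $s_0\ne0$, the set
\[
Z=\{\psi(a)+t^2+|s-s_0|^2\le|s_0|^2\}
\]
is a smooth convex body in this chart. It meets $g(D)$ exactly in $g(A)$, and
$g(A)\subseteq\partial Z$.

Choose $q\in\partial Z\setminus g(D)$. By the disc theorem, a diffeomorphism of
$S^w=\R^w\cup\{\infty\}$ takes $Z$ to $\{x_1\le0\}\cup\{\infty\}$ and $q$ to
$\infty$. The set $S^w\setminus g(D)$ is connected, as $w\ge n+2$. So we can
precompose with a diffeomorphism that fixes $g(D)$ pointwise and takes
$\infty$ to $q$. The result restricts to a diffeomorphism $\Theta$ of $\R^w$.
The first coordinate $z$ of $\Theta\circ g$ is nonnegative and vanishes
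exactly on $A$. In particular, $dz=0$ along $A$.

\emph{The unfolded map.}
Let $g'$ be obtained from $\Theta\circ g$ by changing the sign of $z$ on the
side of $A$ that contains $K_-$. Then $\phi\circ g'=\Theta\circ g$. Since $z$
and $dz$ vanish along $A$, the map $g'$ is a $C^1$ immersion. Two distinct
points with the same image under $g$ lie on opposite sides of $A$, so their
images under $g'$ have first coordinates of opposite signs. Thus $g'$ is a
$C^1$ embedding, and we approximate it by smooth embeddings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fold}]
The lower bound follows from Theorem~\ref{t:main} and $w_\sigma(n,m)\ge m$.
If $e(n,m)=m$, the upper bound is Corollary~\ref{c:upper}. So let $e(n,m)>m$,
which forces $m\le2n$. If $m\ge n+3$, then Lemma~\ref{l:e} gives
$2e(n,m)\ge2n+m+1\ge3n+4$. Under either hypothesis, therefore, the number
$w=e(n,m)-1$ satisfies $w\ge m$ and $2w\ge3n+2$.

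By the definition of $e(n,m)$ and Lemma~\ref{l:unfold}, the maps
$p\circ\Theta^{-1}\circ\phi\circ g'$ are dense in $C(D,\R^m)$. By the disc
theorem, $g'$ is the restriction of a diffeomorphism of $\R^w$. All
diffeomorphisms lie in $\cS$ by Lemma~\ref{l:simulation}. It remains to show
that $\phi\in\cS$.

As $\sigma$ is not monotone, after changing its sign if necessary there are
$a<b<b'$ with $\sigma(b)>\max\{\sigma(a),\sigma(b')\}$. By Sard's theorem,
some $c$ strictly between these two values is neither a critical value nor a
value at a break point. Let $t_1<b<t_2$ be the nearest solutions of
$\sigma(t)=c$ on either side of $b$. Then $\sigma>c$ on $(t_1,t_2)$ and
$\sigma'(t_1)>0>\sigma'(t_2)$.

For $c'>c$ close to $c$, the function $\min\{\sigma,c'\}$ on $[t_1,t_2]$
increases strictly from $c$ to $c'$, is then constant, and then decreases
strictly to $c$. Precompose it with a continuous monotone map from
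$[-T,T]$ onto $[t_1,t_2]$ that makes the two slopes linear and crosses the
constant part on a short interval $[-\delta,\delta]$. After an affine change
of values we obtain $\max\{|t|,\delta\}$ on $[-T,T]$. Apart from $\sigma$,
only continuous monotone functions were used. As $T$ and $\delta$ are
arbitrary, Lemma~\ref{l:simulation} gives $\phi\in\cS$.
\end{proof}

\end{document}
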